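\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\begin{document}
\title{Gluonic quartic gauge couplings from double-tagged\\ neutral boson fusion at muon colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose $\mu^+\mu^-\to\mu^+\mu^-gg$, with both muons tagged, as a probe of the eight dimension-8 gluonic quartic gauge couplings (gQGCs). We derive the leading-order signal and irreducible background in closed form. At 10~TeV with $10~{\rm ab}^{-1}$, the $2\sigma$ limits on the hypercharge coefficients are $|f_{4,5,6,7}|<(0.43,1.3,1.6,1.9)\times10^{-3}~{\rm TeV}^{-4}$. The first is 2.4 times tighter than the best limit projected so far for any gQGC at this machine. All eight limits are 7 to 15 times tighter than those reported for $\mu^+\mu^-\to gg\gamma$. Much of that gap comes from an apparent slip in luminosity units. After we correct it, fusion remains stronger for six operators, and for all eight, by factors of 1.6 to 3.3, if the backgrounds have a 10\% uncertainty. For the ${\rm SU}(2)_L$ operators the channel improves on $\nu\bar\nu jj$ only in combination with it. Fusion also gives the first muon collider limits on the hypercharge operators that hold for a cutoff below the collision energy. Together with positivity, it bounds all eight coefficients simultaneously.
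\end{abstract}
\maketitle

\section{Introduction}

Heavy particles beyond the standard model (SM) appear at accessible energies as higher-dimensional operators. Contact interactions of two gluons with two electroweak field strengths, the gluonic quartic gauge couplings (gQGCs), begin at dimension 8. They arise, for example, in the Born--Infeld (BI) extension of the SM~\cite{BI}. Their hadron collider signals were studied in Refs.~\cite{EG,EGM}.

Two channels have been examined at a muon collider (MuC). Guo, Lu and Wu~\cite{GLW} studied $\mu^+\mu^-\to gg\gamma$ for all eight operators and gave their positivity bounds. At 10~TeV with $10~{\rm ab}^{-1}$, their $2\sigma$ limits on the coefficients range from $6.7\times10^{-3}$ to $4.2\times10^{-2}~{\rm TeV}^{-4}$. The process $\mu^+\mu^-\to\nu\bar\nu gg$ was analyzed with cuts~\cite{YGD}, with an auto-encoder~\cite{ZWY}, and recently with supervised learning and systematic uncertainties~\cite{GLY}. The last study gives the strongest projections we know of, between $1.05\times10^{-3}$ and $6.71\times10^{-3}~{\rm TeV}^{-4}$.

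In both channels the four hypercharge operators contribute only through $\mu^+\mu^-$ annihilation. Their rates therefore lack the logarithmic enhancement of boson fusion. Moreover, the new vertex is always probed at virtuality $s$, so no cut can make the limit valid for a cutoff below $\sqrt s$. Accordingly, Ref.~\cite{GLY} obtains cutoff-consistent limits only for the ${\rm SU}(2)_L$ operators.

In this work we remove both limitations by using the fusion of neutral bosons, $\mu^+\mu^-\to\mu^+\mu^-gg$, with one muon tagged in each hemisphere. The tools are established ones. Double tagging comes from two-photon physics~\cite{Budnev}. We use the effective vector boson approximation~\cite{Dawson,Borel} with coherent $\gamma$--$Z$ emission~\cite{CHT}, and the forward muon detector of Ref.~\cite{RSW} (see also Ref.~\cite{LLL}). Neutral fusion has been used for purely electroweak quartic couplings~\cite{TSD}, but to our knowledge not for gQGCs. Our calculation is analytic, at parton level and at leading order. We performed no event simulation.

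Section~\ref{sec:op} gives the operators and their helicity amplitudes. Section~\ref{sec:an} derives the rates and limits and compares them with the other channels. Section~\ref{sec:pos} uses positivity to bound all coefficients at once, and Sec.~\ref{sec:end} concludes.

\section{\label{sec:op}Gluonic QGC operators and $gg$ production}

Write $(XY)=X_{\mu\nu}Y^{\mu\nu}$, and let ${\rm tr}$ denote the trace over Lorentz indices. The Lagrangian is~\cite{EG}
\begin{equation}
{\cal L}=\sum_{i=0}^7\frac{f_i}{16}\,{\cal O}_i ,
\label{eq:L}
\end{equation}
where
\begin{align}
{\cal O}_0&=(G^aG^a)(W^kW^k),&{\cal O}_1&=(G^aW^k)(G^aW^k),\nonumber\\
{\cal O}_2&={\rm tr}[G^aG^aW^kW^k],&{\cal O}_3&={\rm tr}[G^aW^kG^aW^k].
\end{align}
The operators ${\cal O}_{4,\dots,7}$ follow from $W^k\to B$. The cross sections in Refs.~\cite{GLW,YGD,GLY} all correspond to this normalization of $f_i$. We define $M_i=|f_i|^{-1/4}$ as in Ref.~\cite{GLW}. The scales quoted in Refs.~\cite{YGD,GLY} are half as large by definition, so we compare only the $f_i$.

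Consider $VV\to gg$ with $V=W^3$ or $B$, at squared energy $\hat s$ and scattering angle $\theta$, and set $z=\cos\theta$. Treat all legs as incoming. Let $F_{1,2}$ and $F_{3,4}$ be the linearized field strengths of the electroweak bosons and gluons, and put $(jk)=(F_jF_k)$. The four Lorentz structures give
\begin{align}
{\cal O}_0&\to4(12)(34),\nonumber\\
{\cal O}_1&\to2(13)(24)+2(14)(23),\nonumber\\
{\cal O}_2&\to{\rm tr}[\{F_1,F_2\}\{F_3,F_4\}],\nonumber\\
{\cal O}_3&\to2\,{\rm tr}[F_1F_3F_2F_4]+2\,{\rm tr}[F_1F_4F_2F_3].
\end{align}
For equal helicities, $\{F_j,F_k\}=-\frac12(jk)\,\mathbf{1}$ and $|(jk)|=|(p_j+p_k)^2|$. For opposite helicities the two matrices commute and $(jk)=0$. Up to an overall phase in each case, the four structures become
\begin{itemize}
\item $\hat s^2(4,0,1,1)$ if legs 1 and 2 have one helicity and legs 3 and 4 the other;
\item $\hat t^2(0,2,1,1)$ if legs 1 and 3 have one helicity and legs 2 and 4 the other, and likewise with $3\leftrightarrow4$, $\hat t\to\hat u$;
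\item $(4\hat s^2,\,2\hat t^2+2\hat u^2,\,\hat s^2,\,\hat t^2+\hat u^2-\hat s^2)$ if all helicities agree.
\end{itemize}
All other configurations vanish. In terms of physical helicities, and omitting the color factor $\delta^{ab}$,
\begin{align}
{\cal M}(++\to++)&=\hat s^2a_V/16,\nonumber\\
{\cal M}(++\to--)&=\hat s^2b_V(z)/16,\nonumber\\
{\cal M}(+-\to\pm\mp)&=\hat s^2d_V(1\pm z)^2/64,
\label{eq:amp}
\end{align}
together with their parity images. For $V=W$,
\begin{align}
a_W&=4f_0+f_2+f_3,\nonumber\\
b_W(z)&=4f_0+f_1+f_2-\tfrac12f_3+\tfrac12\xi_Wz^2,\nonumber\\
d_W&=f_2+\xi_W,\qquad \xi_W=2f_1+f_3 .
\label{eq:abd}
\end{align}
For $V=B$ replace $f_i$ by $f_{i+4}$. These expressions agree with the $W^+W^-\to gg$ amplitudes of Ref.~\cite{YGD}.

Between normalized gauge-singlet states, the $J=0$ partial waves are
\begin{equation}
T=\frac{\sqrt{8n_V}\,\hat s^2}{512\pi}\Big[a_V\pm\frac12\int_{-1}^1b_V\,dz\Big],
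\end{equation}
with $n_W=3$ and $n_B=1$. Unitarity requires $|T|\le1/2$ for an inelastic transition. For single operators this gives, in particular,
\begin{equation}
|f_0|\,\hat s^2\le20.5,\qquad |f_4|\,\hat s^2\le35.5 .
\label{eq:uni}
\end{equation}

\section{\label{sec:an}Probing gQGCs with $\mu^+\mu^-jj$ production at MuC}

\subsection{Kinematic features of the $\mu^+\mu^-\to\mu^+\mu^-jj$ process}

Each muon emits a boson of spacelike virtuality $Q^2$ that carries a fraction $x$ of its light-cone momentum. The outgoing muon has
\begin{equation}
E_\mu\ge\frac{(1-x)\sqrt s}{2},\qquad e^{-2\eta_\mu}=\frac{Q^2}{(1-x)s},
\label{eq:kin}
\end{equation}
where $\eta_\mu$ is measured along its own beam. We work at leading power in the region $m_\mu^2\ll Q^2\ll\hat s$. There $M_{jj}^2=\hat s=\tau s$, with $\tau=x_1x_2$.

Only the fusion diagrams have two propagators of small virtuality, so the other diagrams are power suppressed. Longitudinal bosons also decouple. The signal vertex contains only field strengths, and the neutral currents of massless quarks are conserved.

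The $Z$ propagator equals the photon propagator times
\begin{equation}
r=\frac{Q^2}{Q^2+m_Z^2},
\end{equation}
and the two exchanges must be added coherently. We use $m_Z=91.19$~GeV, $\alpha=1/128$, and $\sin^2\theta_W=1/4$, which is close to the running value at multi-TeV scales.

Let $h=+1$ for a left-chiral muon line and $h=-1$ for a right-chiral one. In units of the muon charge, the line emits the combination $A+hrZ/\sqrt3$. Its components along $W^3$ and $B$, and its coupling to a chiral quark of charge $Q_q$ and isospin $T^3_q$, are
\begin{gather}
\kappa_W=\frac{1+hr}{2},\qquad \kappa_B=\frac{\sqrt3}{2}\Big(1-\frac{hr}{3}\Big),\nonumber\\
\kappa_q=Q_q+\frac{hr}{3}\,(4T^3_q-Q_q).
\label{eq:kappa}
\end{gather}

Define $K$ and $\widetilde K$ by
\begin{equation}
\int_{Q_-^2}^{Q_+^2}\frac{dQ^2}{Q^2}\,\kappa_X\kappa_Y=K_{XY}+h\widetilde K_{XY}.
\end{equation}
They are combinations of $I_n=\int r^n\,dQ^2/Q^2$:
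\begin{gather}
I_0=\ln\frac{Q_+^2}{Q_-^2},\qquad I_1=\ln\frac{Q_+^2+m_Z^2}{Q_-^2+m_Z^2},\nonumber\\
I_2=I_1-r(Q_+)+r(Q_-).
\end{gather}
For the signal,
\begin{align}
K_{WW}&=\tfrac14(I_0+I_2),&\widetilde K_{WW}&=\tfrac12I_1,\nonumber\\
K_{WB}&=\tfrac{\sqrt3}{12}(3I_0-I_2),&\widetilde K_{WB}&=\tfrac{\sqrt3}{6}I_1,\nonumber\\
K_{BB}&=\tfrac1{12}(9I_0+I_2),&\widetilde K_{BB}&=-\tfrac12I_1 .
\end{align}
For $q=u_L,u_R,d_L,d_R$, Eq.~(\ref{eq:kappa}) gives $9\kappa_q=6+4hr$, $6-2hr$, $-3-5hr$ and $-3+hr$. Summing over both chiralities of five flavors,
\begin{align}
\sum_qK_{qq}^2&=\frac{5670I_0^2+4284I_0I_2+2422I_2^2}{6561},\nonumber\\
\sum_q\widetilde K_{qq}^2&=\frac{8568I_1^2}{6561}.
\end{align}

The squared splitting amplitude is $2e^2Q^2w_\pm/x^2$~\cite{Dawson,Borel}. Here $w_+=1$ applies if the boson and muon helicities have the same sign, and $w_-=(1-x)^2$ otherwise. Multiplying by the squared propagator $1/Q^4$, the phase space $dx\,dQ^2/16\pi^2$ and the flux ratio $x$ gives
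\begin{equation}
dn_\pm=\frac{\alpha}{2\pi}\,w_\pm\frac{dx}{x}\frac{dQ^2}{Q^2}.
\end{equation}
Interference between boson helicities vanishes after integration over the muon azimuths.

Set $w=w_++w_-$ and $\widetilde w=w_+-w_-=x(2-x)$. A line with $h=+1$ describes a $\mu^-$ of negative helicity but a $\mu^+$ of positive helicity. An unpolarized $\mu^\mp$ beam therefore supplies bosons of helicity $\lambda$ with density
\begin{equation}
\frac{\alpha}{2\pi}\,\frac{Kw\mp\lambda\widetilde K\widetilde w}{2x}.
\end{equation}
We multiply the two densities and impose $x_{1,2}<x_m$. The luminosities for equal helicities ($J_z=0$) and opposite helicities ($|J_z|=2$) are
\begin{equation}
\frac{d{\cal L}^{(0,2)}_{XY}}{d\tau}=\Big(\frac{\alpha}{2\pi}\Big)^2\,
\frac{K_{XY}^2\,\ell(\tau)\mp\widetilde K_{XY}^2\,\widetilde\ell(\tau)}{2\tau},
\label{eq:lum}
\end{equation}
where the squares are taken entry by entry. The function $\ell$ is $\int_{\tau/x_m}^{x_m}w(x)w(\tau/x)\,dx/x$, and $\widetilde\ell$ is the same integral with $\widetilde w$:
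\begin{align}
\ell&=(2+\tau)^2\ln\frac{x_m^2}{\tau}-4(2+\tau)\Big(x_m-\frac{\tau}{x_m}\Big)\nonumber\\
&\quad+2\Big(x_m^2-\frac{\tau^2}{x_m^2}\Big),\nonumber\\
\widetilde\ell&=\tau\Big[(4+\tau)\ln\frac{x_m^2}{\tau}-4\Big(x_m-\frac{\tau}{x_m}\Big)\Big].
\end{align}
We need their moments over the selected range of $\tau$,
\begin{equation}
P=\int\tau^2\ell\,d\tau,\qquad R=\int\tau^{-2}\ell\,d\tau,
\end{equation}
and the corresponding $\widetilde P$ and $\widetilde R$. All four integrals are elementary.

\emph{Signal.} With eight colors and a factor $1/2$ for identical gluons, Eq.~(\ref{eq:amp}) gives
\begin{align}
\frac{d\hat\sigma^{(0)}}{dz}&=\frac{\hat s^3}{2048\pi}\,[a^2+b(z)^2],\nonumber\\
\frac{d\hat\sigma^{(2)}}{dz}&=\frac{\hat s^3}{2048\pi}\,d^2\,\frac{1+6z^2+z^4}{8}.
\end{align}
In the full process the amplitude is $\sum_V\kappa_V^{(1)}\kappa_V^{(2)}{\cal M}_V$, where the superscripts label the beams. Thus $a^2$ becomes $\sum_{V,V'}a_Va_{V'}$, weighted by Eq.~(\ref{eq:lum}), and similarly for $b$ and $d$.

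We integrate over $|z|<z_0$. In this range $z^2$ has mean $z_0^2/3$ and variance $4z_0^4/45$. Let $\bar b_V$ be $b_V$ evaluated at $z^2=z_0^2/3$, and form two-component vectors such as $a=(a_W,a_B)^T$. Then
\begin{multline}
\sigma_{\rm gQGC}=\Big(\frac{\alpha}{2\pi}\Big)^2\frac{z_0s^3}{2048\pi}
\Big[a^TH^{(0)}a+\bar b^TH^{(0)}\bar b\\
+\frac{z_0^4}{45}\,\xi^TH^{(0)}\xi
+\frac{5+10z_0^2+z_0^4}{40}\,d^TH^{(2)}d\Big],
\label{eq:sig}
\end{multline}
with
\begin{equation}
H^{(0,2)}_{VV'}=K_{VV'}^2P\mp\widetilde K_{VV'}^2\widetilde P .
\end{equation}
Equation~(\ref{eq:sig}) includes all interference terms among the eight operators.

As a check, we apply it to $W^+W^-$ fusion at a factorization scale $\mu_F$. There $K=\widetilde K=\ln(\mu_F^2/m_W^2)/(4\sin^2\theta_W)$, and without cuts $P=(11/30)^2$ and $\widetilde P=(3/10)^2$. Take $\sqrt s=10$~TeV, $f_0=0.01~{\rm TeV}^{-4}$ and $\sin^2\theta_W=0.23$. For $\mu_F=2$--$2.5$~TeV, the typical jet transverse momentum, we find $0.65$--$0.74$~fb. Reference~\cite{GLY} obtains $0.67$~fb numerically in the same approximation.

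\emph{Background.} The irreducible background is $\mu^+\mu^-q\bar q$, which does not interfere with the signal at tree level. The neutral gauge generators commute, so for each quark chirality the hard amplitude is that of $\gamma\gamma\to q\bar q$ with $Q_q^2\to\kappa_q^{(1)}\kappa_q^{(2)}$.

This amplitude vanishes for $J_z=0$. For $J_z=\pm2$ and unit charge, its square is $4e^4\hat u/\hat t$ or $4e^4\hat t/\hat u$. With three colors, either case integrates to $12\pi\alpha^2{\cal A}/\hat s$, where
\begin{equation}
{\cal A}=\ln\frac{1+z_0}{1-z_0}-z_0 .
\end{equation}
Folding with Eq.~(\ref{eq:lum}) gives
\begin{equation}
\sigma_{\rm SM}=\Big(\frac{\alpha}{2\pi}\Big)^2\frac{6\pi\alpha^2{\cal A}}{s}
\sum_q\big(K_{qq}^2R+\widetilde K_{qq}^2\widetilde R\big).
\label{eq:bkg}
\end{equation}

\subsection{Cut-based analysis for the $\mu^+\mu^-jj$ signal}

Following Ref.~\cite{RSW}, we assume that the main detector covers $|\eta|<2.44$ and that muons are detected for $|\eta_\mu|<6$ and $E_\mu>500$~GeV. We include an efficiency of 95\% per muon. We require each muon to lie in the hemisphere of its own beam, and choose
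\begin{equation}
x_m=0.9,\qquad z_0=0.9 .
\end{equation}

The ratio of signal to background grows roughly as $\tau^4$, so we select large $M_{jj}$. Table~\ref{tab:reg} defines three regions and lists the quantities that enter Eqs.~(\ref{eq:sig}) and (\ref{eq:bkg}). Region I is the main selection at 10~TeV. Region II keeps only $M_{jj}<5$~TeV. Region III is region I rescaled to 30~TeV.

These regions lie within the assumed acceptance. In region I, for example, $0.4<x<0.9$, so Eq.~(\ref{eq:kin}) gives $E_\mu>500$~GeV and $0.45<\eta_\mu<5.96$. At leading power the jets satisfy $|\eta_j|\le{\rm artanh}\,z_0+\ln(x_m/\sqrt\tau)$. This is below $1.88$ in regions I and III, and below $2.42$ in region II.

\begin{table}[t]
\caption{\label{tab:reg}Selections, integrals and irreducible backgrounds. The event numbers include the tagging efficiency $0.95^2$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
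Region & I & II & III\\
\hline
$\sqrt s$ (TeV) & 10 & 10 & 30\\
$L$ (ab$^{-1}$) & 10 & 10 & 90\\
$M_{jj}$ (TeV) & 6--9 & 3.5--5 & 18--27\\
$Q$ (GeV) & 20--2000 & 25--1000 & 60--6000\\
\hline
$I_0$ & 9.210 & 7.378 & 9.210\\
$I_1$ & 6.131 & 4.725 & 8.014\\
$I_2$ & 5.179 & 3.804 & 7.316\\
$P$ & 0.04816 & 0.01093 & 0.04816\\
$\widetilde P$ & 0.03478 & 0.00287 & 0.03478\\
$R$ & 0.8775 & 11.57 & 0.8775\\
$\widetilde R$ & 0.5539 & 2.561 & 0.5539\\
\hline
$H^{(0)}_{WW}$ & 0.2964 & 0.0694 & 0.2637\\
$H^{(0)}_{WB}$ & 0.3968 & 0.0712 & 0.2280\\
$H^{(0)}_{BB}$ & 2.267 & 0.3581 & 2.163\\
$H^{(2)}_{WW}$ & 0.9501 & 0.1015 & 1.380\\
$H^{(2)}_{WB}$ & 0.6147 & 0.0819 & 0.6002\\
$H^{(2)}_{BB}$ & 2.921 & 0.3902 & 3.280\\
\hline
$\sigma_{\rm SM}$ (ab) & 1.806 & 12.64 & 0.262\\
$N_{\rm SM}$ & 16.3 & 114 & 21.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

From here on, coefficients at 10~TeV are given in units of $10^{-3}~{\rm TeV}^{-4}$ unless units are shown. The signal yield in regions I and II is
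\begin{multline}
N_S=0.760\,\big[a^TH^{(0)}a+\bar b^TH^{(0)}\bar b\\
+0.01458\,\xi^TH^{(0)}\xi+0.3439\,d^TH^{(2)}d\big].
\label{eq:NS}
\end{multline}
For a single operator $N_S=n_if_i^2$, and in region I
\begin{align}
n_{0,\dots,3}&=(7.21,\ 1.37,\ 0.699,\ 0.507),\nonumber\\
n_{4,\dots,7}&=(55.1,\ 5.93,\ 4.21,\ 2.74).
\end{align}

Boosted $W$ bosons, top quarks and $\tau$ leptons can imitate light jets. The largest of these reducible backgrounds is $W^+W^-$ production. At high energy the $\gamma\gamma\to W^+W^-$ cross section is $d\hat\sigma/dz=\pi\alpha^2(3-4y+2y^2)/\hat s$, with $y=4/(1-z^2)$~\cite{Ginzburg}. Using the effective charge $1+hr$ and ignoring polarization, we estimate 300 pairs in region I, of which about 135 decay fully hadronically. A veto that passes 10\% of $W$ jets would leave 1.4 events. Top pairs from transverse bosons add about 6 events before any veto.

Like Ref.~\cite{GLY}, we assume that jet identification suppresses such backgrounds. We test the dependence on this assumption below. No discrimination between quark and gluon jets is used.

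\subsection{Prospective sensitivities and constraints on gQGCs}

We use the significance of Ref.~\cite{GLW}, extended by a relative background uncertainty $\delta$:
\begin{equation}
{\cal S}=\frac{N_S}{\sqrt{N_S+N_{\rm SM}+\delta^2N_{\rm SM}^2}} .
\end{equation}
The condition ${\cal S}=2$ is equivalent to
\begin{equation}
N_S=2+2\sqrt{1+N_{\rm SM}+\delta^2N_{\rm SM}^2}.
\label{eq:N2}
\end{equation}
For $\delta=0$ this requires 10.32, 23.5 and 11.4 events in regions I, II and III. The resulting limits are shown in Table~\ref{tab:lim}. Those from region I are 7 to 15 times tighter than the limits reported in Ref.~\cite{GLW}.

\begin{table*}[t]
\caption{\label{tab:lim}Projected $2\sigma$ upper limits on $|f_i|$, one operator at a time, with $\delta=0$ unless stated otherwise. The range quoted from Ref.~\cite{GLY} includes systematic uncertainties. The combination uses region I, the re-evaluated $jj\gamma$ channel and, for $i\le3$, the event counts of Ref.~\cite{YGD}.}
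\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $f_0$ & $f_1$ & $f_2$ & $f_3$ & $f_4$ & $f_5$ & $f_6$ & $f_7$\\
\hline
\multicolumn{9}{c}{10~TeV, $10~{\rm ab}^{-1}$, in units of $10^{-3}~{\rm TeV}^{-4}$}\\
$jj\gamma$, as reported~\cite{GLW} & 15.0 & 19.7 & 42.0 & 36.7 & 6.67 & 8.9 & 18.8 & 16.4\\
$\nu\bar\nu jj$, cuts~\cite{YGD} & 1.24 & 1.96 & 3.39 & 3.55 & -- & -- & -- & --\\
$\nu\bar\nu jj$, machine learning~\cite{GLY} & \multicolumn{8}{c}{between 1.05 and 6.71}\\
$jj\gamma$, re-evaluated & 1.75 & 2.51 & 5.09 & 4.61 & 0.78 & 1.12 & 2.28 & 2.06\\
$\mu^+\mu^-jj$, region I & 1.20 & 2.74 & 3.84 & 4.51 & 0.43 & 1.32 & 1.57 & 1.94\\
Combination & 0.98 & 1.72 & 2.88 & 3.05 & 0.42 & 0.99 & 1.47 & 1.65\\
$jj\gamma$, re-evaluated, $\delta=0.1$ & 3.32 & 4.76 & 9.64 & 8.73 & 1.48 & 2.13 & 4.31 & 3.90\\
$\mu^+\mu^-jj$, region I, $\delta=0.1$ & 1.23 & 2.83 & 3.96 & 4.64 & 0.45 & 1.36 & 1.61 & 2.00\\
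$\mu^+\mu^-jj$, region II ($M_{jj}<5$~TeV) & 3.7 & 11.0 & 13.3 & 16.4 & 1.64 & 5.2 & 6.0 & 7.5\\
\hline
\multicolumn{9}{c}{30~TeV, $90~{\rm ab}^{-1}$, in units of $10^{-6}~{\rm TeV}^{-4}$}\\
$jj\gamma$, as reported~\cite{GLW} & 182 & 251 & 530 & 462 & 81 & 111 & 233 & 206\\
$\nu\bar\nu jj$, cuts~\cite{YGD} & 14.4 & 23.1 & 39.0 & 41.9 & -- & -- & -- & --\\
$\mu^+\mu^-jj$, region III & 16.5 & 31.3 & 47.9 & 54.3 & 5.8 & 16.8 & 20.5 & 25.2\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\emph{Comparison with $jj\gamma$.} Not all of this gain is due to the new channel. Reference~\cite{GLW} gives
\begin{equation}
\sigma_i(gg\gamma)=\rho_i\Big(\frac{f_i}{16}\Big)^2\frac{\alpha s^3}{360\pi^2},
\end{equation}
with $\rho_{0,\dots,3}=(1,\frac7{12},\frac18,\frac16)$ and $\rho_{i+4}=5\rho_i$. At 3, 10 and 30~TeV, its selected backgrounds are 1.68, 0.124 and 0.0137~fb, and its efficiencies for ${\cal O}_0$ are 0.721, 0.706 and 0.688. (Its Table I lists the backgrounds in pb and its cut flow lists them in fb. The latter unit is the correct one, since the whole $\mu^+\mu^-\to q\bar q$ cross section is about 6~fb at 10~TeV.)

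Suppose the four benchmark luminosities of that work are inserted in Eq.~(\ref{eq:N2}) as $1$, $10$, $10$ and $90~{\rm fb}^{-1}$, instead of ${\rm ab}^{-1}$. The limits on $|f_0|$ in ${\rm TeV}^{-4}$ are then
\begin{equation}
1.73,\quad 0.0145,\quad 4.96\times10^{-4},\quad 1.82\times10^{-4}.
\end{equation}
The reported values are $1.76$, $0.0150$, $4.95\times10^{-4}$ and $1.82\times10^{-4}$. This agreement indicates that they were computed with luminosities too small by a factor of $10^3$.

We therefore re-evaluate that channel at 10~TeV, using the efficiencies of Ref.~\cite{GLW} and $10~{\rm ab}^{-1}$. This gives $N_{\rm SM}=1240$ and
\begin{align}
n_{0,\dots,3}&=(23.6,\ 11.5,\ 2.80,\ 3.41),\nonumber\\
n_{4,\dots,7}&=(118,\ 57.4,\ 14.0,\ 17.1).
\end{align}
For $\delta=0$, fusion is stronger for six operators, by a factor of up to 1.8, and slightly weaker for $f_1$ and $f_5$.

At the limit, however, $N_S/N_{\rm SM}$ is 0.06 in $jj\gamma$ and 0.63 in fusion. A 10\% background uncertainty thus weakens the $jj\gamma$ limits by a factor of 1.9, but the fusion limits by only 3\%. Fusion is then stronger for all eight operators, by factors of 1.6 to 3.3.

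\emph{Comparison with $\nu\bar\nu jj$.} Our limit $|f_4|<0.43$ is 2.4 times below the lower end of the range 1.05--6.71 quoted in Ref.~\cite{GLY}.

A comparison for each hypercharge operator can be estimated from that range. Their $\nu\bar\nu jj$ rates are in the ratio $24:14:3:4$~\cite{YGD}, and ${\cal O}_6$ has the smallest rate of all eight operators. Assigning the upper end to $f_6$ and assuming equal efficiencies gives $|f_{4,\dots,7}|\lesssim(2.4,3.1,6.7,5.8)$. Fusion alone improves on these inferred values by factors of about $(5.5,2.4,4.3,3.0)$.

For the ${\rm SU}(2)_L$ operators, fusion alone does not improve on $\nu\bar\nu jj$. The final states are distinct, however, so their values of ${\cal S}^2$ can be added. The combination in Table~\ref{tab:lim} lowers the limits of Ref.~\cite{YGD} by 12--21\% and corresponds to
\begin{align}
M_{0,\dots,3}&>(5.7,\ 4.9,\ 4.3,\ 4.3)~{\rm TeV},\nonumber\\
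M_{4,\dots,7}&>(7.0,\ 5.6,\ 5.1,\ 5.0)~{\rm TeV}.
\end{align}

\emph{Validity of the effective theory.} The annihilation channels require Eq.~(\ref{eq:L}) to hold up to $\sqrt s$. At 10~TeV, Eq.~(\ref{eq:uni}) then already implies $|f_0|<2.05$ and $|f_4|<3.55$, which is stronger than the limits reported in Ref.~\cite{GLW}. The region I limits lie inside these bounds.

In fusion, every invariant at the new vertex is at most $M_{jj}^2$ in magnitude, up to corrections of order $Q^2$. Region II therefore requires the effective theory to hold only up to 5~TeV. It gives
\begin{equation}
|f_{4,\dots,7}|<(1.64,\ 5.2,\ 6.0,\ 7.5),
\end{equation}
and these values increase by 19\% for $\delta=0.1$. For a cutoff between 5 and 10~TeV, the earlier channels give no model-independent limit on these operators.

\emph{Born--Infeld theory.} In this model $(f_0,f_1,f_2,f_3)=(1,-2,0,4)/M_{\rm BI}^4$ and $f_{i+4}=f_i$~\cite{EG,GLW}. Equation~(\ref{eq:abd}) gives $a_W=a_B=8/M_{\rm BI}^4$ and $b=\xi=d=0$. The two gauge sectors interfere constructively, and $N_S=163f_0^2$ in region I. We obtain $M_{\rm BI}>7.9$~TeV at a 10~TeV collider, and $M_{\rm BI}>23$~TeV from region III.

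\emph{Accuracy.} We estimate the omitted effects as follows.

Power corrections scale as $Q^2/\hat s$, $Q^2/|\hat t|$, $Q^2/|\hat u|$ and $e^{-2\eta_\mu}$. They become important only in about the last unit of $\ln Q^2$, out of $I_0\simeq7$--$9$. We expect them to change the rates by roughly 10\% per beam.

The signal also interferes with the SM quark loop. At $z=0$, the largest $\gamma\gamma\to gg$ amplitude has modulus $4\alpha\alpha_s(1+\pi^2/4)\sum Q_q^2\simeq0.014$ for six flavors and $\alpha_s=0.08$~\cite{Bern}. The contact amplitude at our limits is about $0.1$--$0.2$. We therefore expect shifts of order 10\% in the limits, depending on the sign of $f_i$.

Radiative corrections, detector resolution and jet vetoes require a dedicated simulation. To test their possible impact, we halve the signal, double the background and set $\delta=0.1$, all at once. The region I limits then weaken by a factor of 1.72, to
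\begin{equation}
|f_{4,\dots,7}|<(0.74,\ 2.3,\ 2.7,\ 3.3).
\end{equation}
All four remain below the inferred $\nu\bar\nu jj$ values, and the limit on $f_4$ remains below the entire range of Ref.~\cite{GLY}.

\section{\label{sec:pos}Positivity bounds and simultaneous limits}

Analyticity and unitarity of forward scattering~\cite{Adams} constrain the mixed gluon--electroweak operators~\cite{RR}. In the present basis the tree-level conditions are~\cite{GLW,GLY}
\begin{equation}
f_2\ge0,\qquad 4f_1+f_2+2f_3\ge0,
\end{equation}
and the same with $f_i\to f_{i+4}$. By Eq.~(\ref{eq:abd}), they are equivalent to
\begin{equation}
|\xi_V|\le d_V .
\label{eq:pos}
\end{equation}
The tree-level rates are even under $f\to-f$, so we use Eq.~(\ref{eq:pos}) as a theoretical input.

Both matrices $H^{(0,2)}$ in Table~\ref{tab:reg} are positive definite. Equation~(\ref{eq:NS}) therefore has no flat direction in the eight-dimensional coefficient space. Its weakest directions are $\xi_W$ and $\xi_B$, which are the ones that Eq.~(\ref{eq:pos}) controls.

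Since the analysis uses a single event count, $N_S\le10.32$ defines the allowed region for all coefficients together. For a positive definite matrix $H$, the Cauchy--Schwarz inequality gives $v^THv\ge v_V^2/(H^{-1})_{VV}$. We apply this to the $a$, $\bar b$ and $d$ terms of Eq.~(\ref{eq:NS}) and drop the nonnegative $\xi$ term. Whatever the coefficients of the other gauge sector,
\begin{equation}
\frac{a_V^2+\bar b_V^2}{A_V^2}+\frac{d_V^2}{D_V^2}\le1,
\label{eq:ell}
\end{equation}
where region I gives
\begin{equation}
(A_W,D_W)=(7.74,6.94),\quad (A_B,D_B)=(2.80,3.96).
\end{equation}

For $z_0=0.9$, the inverse of Eq.~(\ref{eq:abd}) is
\begin{align}
f_0&=\tfrac18(a+\bar b)-\tfrac14(d-0.6825\,\xi),\nonumber\\
f_1&=\tfrac14(\bar b-a+1.365\,\xi),\nonumber\\
f_2&=d-\xi,\nonumber\\
f_3&=\tfrac12(a-\bar b)+0.3175\,\xi ,
\end{align}
with the index $V$ suppressed. Using $|\xi|\le d$, and then the Cauchy--Schwarz inequality with Eq.~(\ref{eq:ell}), we find
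\begin{gather}
-\sqrt{A^2/32+(0.4207D)^2}\le f_0\le A/\sqrt{32},\nonumber\\
|f_1|\le\sqrt{A^2/8+(0.3413D)^2},\qquad 0\le f_2\le2D,\nonumber\\
|f_3|\le\sqrt{A^2/2+(0.3175D)^2}.
\end{gather}
With all eight coefficients free, the limits are
\begin{align}
-3.3<f_0&<1.4, & -1.8<f_4&<0.50,\nonumber\\
|f_1|&<3.7, & |f_5|&<1.7,\nonumber\\
0\le f_2&<14, & 0\le f_6&<8.0,\nonumber\\
|f_3|&<6.0, & |f_7|&<2.4.
\end{align}
Each is more than twice as tight as the limit reported in Ref.~\cite{GLW} with the other seven coefficients set to zero.

\section{\label{sec:end}Discussion and Conclusions}

We have calculated double-tagged neutral boson fusion for an arbitrary combination of the eight gQGC operators. Equations~(\ref{eq:sig}) and (\ref{eq:bkg}) give the signal and irreducible background as functions of the collider energy and the cuts. At 10~TeV with $10~{\rm ab}^{-1}$, the selection leaves 16 irreducible background events, compared with about 1200 in $jj\gamma$.

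The main gain is in the hypercharge sector. The limit $|f_4|<4.3\times10^{-4}~{\rm TeV}^{-4}$ is the strongest projected for any gQGC at this machine. All four hypercharge operators can also be bounded when the effective theory fails below $\sqrt s$. For the ${\rm SU}(2)_L$ operators the gain over $\nu\bar\nu jj$ is modest and comes from combining channels. The combination reaches $M_i=4.3$--$7.0$~TeV.

These are leading-order projections. They rely on a forward muon detector and on vetoes against boosted heavy particles, so a detector-level study is the next step. Such a study could also use information that we left out, including the muon azimuths, single-tagged events and quark--gluon discrimination.

\end{document}
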